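\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\J}{\mathcal J}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\Ms}[1][{g,n}]{\overline{\mathcal M}_{#1}}
\newcommand{\DR}{[\overline{\mathrm{DR}}^{\log}_{g,n,\vec a}]^{\ell vir}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ch}{\operatorname{ch}}
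\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Pixton's formula in $K$-theory]{Pixton's formula for the $K$-theoretic logarithmic double ramification class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a graph sum formula for the $K$-theoretic logarithmic double ramification class over $\CC$. It holds with integer coefficients on the moduli stack, and the Weil representation takes the place of the powers of $r$ in Pixton's formula. We evaluate it on every twisted sector. We also show that, unlike in Chow, the pushforward of the class to $\Ms$ need not be polynomial, or even quasi-polynomial, in the ramification data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\vec a\in\ZZ^n$ have sum zero. The double ramification cycle is the virtual class of the locus of pointed curves $(C,p_i)$ on which $\OO_C(\sum a_ip_i)$ is trivial. Pixton's formula, proved in \cite{JPPZ}, computes it in the Chow ring of $\Ms$. One sums over graphs with weightings modulo $r$, obtains a polynomial in $r$, and sets $r=0$. The formula was extended to the Picard stack in \cite{BHPSS} and to the logarithmic cycle in \cite{HMPPS}. We prove it in $K$-theory.

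\subsection{The double ramification class}

Let $g,n\geq1$, and let $\J\to\Ms$ be the compactified Jacobian of a small nondegenerate stability condition. It has a zero section $e$, a universal quasistable curve $\pi:C\to\J$, and a universal line bundle $L$, which we trivialize along $p_1$. The Abel--Jacobi section lifts to a map $\aj_{\vec a}:\widetilde{\mathcal M}\to\J$ from a smooth log alteration of $\Ms$.

Amini, Chou, Herr, Holmes, Huq-Kuruvilla and Lee \cite{source} construct the $K$-theoretic log DR class. Their Theorem 1.8 computes it as
\begin{equation}\label{eq:source}
\DR=\aj_{\vec a}^*[e_*\OO],\qquad [e_*\OO]=\widetilde G(R\pi_*L),
\end{equation}
where $\widetilde G$ is a Thom--Porteous expression in exterior powers of a resolution of $R\pi_*L$. They present this as a precursor to a Pixton formula. In Chow, Riemann--Roch turns the analogous expression into a graph sum \cite{CH}. That route does not reach the $K$-theory of a stack, since the Chern character forgets both torsion and the action of automorphisms.

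\subsection{The graph sum}\label{ss:formula}

Call an even integer $r$ \emph{large} if $r>2|\deg_YL|$ for every subcurve $Y$ of every fiber of $\pi$. Our formula for such an $r$ has the following ingredients.

\begin{itemize}
\item A \emph{weighting} of a dual graph $\Gamma$ assigns $w(h)\in\ZZ/r$ to each half-edge. We require $w(h)+w(h')=0$ on each edge $\ell=\{h,h'\}$, and $\deg_vL+\sum_{h\text{ at }v}w(h)=0$ at each vertex $v$. Write $w_\ell^2$ for the smallest square of an integer representing $w(h)$. Graphs are decorated with genera, markings and the degrees of $L$.

\item Let $\lambda$ be the determinant of the Hodge bundle and $\eta=\pr{L,L}$ the Deligne pairing. Let $\rho:\hJ\to\J$ be the log root stack of order $2r$, with roots $\lambda^{1/2}$ and $\eta^{1/2r}$ also adjoined. Locally on $\hJ$, the smoothing parameter of each node is a power $t_\ell=\hat t_\ell^{\,2r}$.

\item Let $\xi_{\Gamma,w}:\hJ_{\Gamma,w}\to\hJ$ be the normalized stratum of the weighted graph $(\Gamma,w)$. It parameterizes a set $S$ of nodes and a weighting of the graph with edge set $S$, of isomorphism type $(\Gamma,w)$. Locally it is cut out by the $\hat t_\ell$ with $\ell\in S$. It carries the sign line $\operatorname{sgn}_\Gamma=\det\CC^S$ and, up to permutation, conormal lines $N_\ell$. Here $N_\ell^{2r}=\mathbb L_h\otimes\mathbb L_{h'}$ is the product of the two cotangent lines at the node.

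\item The transformation law of classical theta functions defines a flat bundle $\WW$ on $\hJ$, with finite monodromy given by the Heisenberg--Weil representation on $\CC[(\ZZ/r)^g]$. On the stratum $\hJ_{\Gamma,w}$ it has a flat summand $\WW_{\Gamma,w}$ of rank $r^{g-h_1(\Gamma)}$. See Definition \ref{def:W}.
\end{itemize}
Define
\begin{equation}\label{eq:P}
\mathsf P^r=\rho_*\Bigg(\lambda^{1/2}\eta^{-1/2r}\sum_{(\Gamma,w)}(-1)^{|E(\Gamma)|}\,\xi_{\Gamma,w*}\bigg[\operatorname{sgn}_\Gamma\otimes\WW_{\Gamma,w}\otimes\bigotimes_{\ell\in E(\Gamma)}\frac{1-N_\ell^{w_\ell^2}}{1-N_\ell}\bigg]\Bigg)\in K^\circ(\J).
\end{equation}
The sum is over isomorphism classes, and each fraction stands for the bundle $\bigoplus_{0\leq j<w_\ell^2}N_\ell^j$.

Fix a large even $R$ such that $R/2$ is divisible by the order of every automorphism of a stable $n$-pointed curve of genus $g$. Put $M=5g-2+n$.

\begin{theorem}[=Corollary \ref{cor:zero} + Theorem \ref{thm:graph}]\label{thm:main}
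The function $r\mapsto\mathsf P^r$ on positive multiples of $R$ is polynomial of degree less than $M$, and
\[
[e_*\OO]=\mathsf P^r\big|_{r=0}=\sum_{j=1}^M(-1)^{j-1}\binom Mj\mathsf P^{jR}\qquad\in K^\circ(\J).
\]
Consequently, for every $\vec a$,
\[
\DR=\aj_{\vec a}^*\,\mathsf P^r\big|_{r=0}\qquad\in K^\circ(\widetilde{\mathcal M}).
\]
\end{theorem}

No denominators are introduced. Since the first identity holds on $\J$, it applies equally to twists such as $\omega^k(\sum a_ip_i)$.

The bundle $\WW$ cannot be replaced by its rank. At the trivial line bundle on a hyperelliptic curve marked at Weierstrass points, the involution has trace $2^g$ on $[e_*\OO]$. This is the number of even theta functions of level $r$ minus the number of odd ones, whereas the rank $r^g$ vanishes at $r=0$.

\subsection{Twisted sectors}

A class in $K^\circ(\J)_\CC$ is determined by its Chern characters on the components of the inertia stack \cite{Toen}. We compute all of them.

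\begin{theorem}[=Theorem \ref{thm:sectors} + Corollary \ref{cor:trace}]
On the sector of an automorphism $\sigma$, the Chern character of $[e_*\OO]$ is the value at $r=0$ of the sum \eqref{eq:sectors} over $\sigma$-invariant weightings. This sum involves only divisor classes, boundary strata and the explicit character sums \eqref{eq:trace}.
\end{theorem}

\subsection{Failure of polynomiality}

In Chow, Pixton's formula implies that the DR cycle on $\Ms$ is polynomial in $\vec a$; this is due to Pixton--Zagier and Spelier (see \cite{Spe}). The $K$-theoretic statement is false. Write $\mathrm{DR}^K_{g,\vec a}$ for the pushforward of $\DR$ to $\Ms$.

\begin{theorem}[=Theorem \ref{thm:nonpoly}]
For $a>0$ prime to $6$,
\[
\chi\big(\Ms[1,2],\mathrm{DR}^K_{1,(a,-a)}\big)=\frac{19-a^2}{24}+\frac14\sum_{j=1}^a\gcd(j,a).
\]
In particular, $\mathrm{DR}^K_{1,(a,-a)}$ is not quasi-polynomial in $a$, even for large $a$.
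\end{theorem}

\subsection{Novelties and earlier work}

We show that $\mathsf P^r$ is the class of a bundle $\VV_r$ dual to the theta functions of level $r$, and that $e_*\OO$ is the same object at level zero. Two circles of ideas enter.

\begin{enumerate}
\item The zero section is the Fourier transform of the structure sheaf. This goes back to Mumford \cite[\S13]{Mum} and, for compactified Jacobians, to Arinkin \cite{Ari} and Melo--Rapagnetta--Viviani \cite{MRV}. Proposition \ref{prop:fourier} is a variant proved by Arinkin's method. Bae--Molcho--Pixton \cite{BMP} relate the Fourier transform to the DR formula in Chow. Bae--Feusi--Iribar L\'opez--Molcho \cite{BFIM} use the transform of the theta bundle to find the Chow class of the zero section in torus rank at most one.

\item Chern characters of bundles of conformal blocks are graph sums, by Marian--Oprea--Pandharipande--Pixton--Zvonkine \cite{MOPPZ} and, for lattice vertex algebras among others, Damiolini--Gibney--Tarasca \cite{DGT}. The bundle $\VV_r$ is a geometric counterpart of the one for the lattice $\sqrt r\,\ZZ$, and Proposition \ref{prop:factor} is a counterpart of factorization \cite{TUY}. We do not use these results.
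\end{enumerate}
What is new is the integral formula on the stack, its twisted sectors, and the failure of polynomiality. We claim no novelty for the untwisted sector. The proofs use neither localization nor the Chow formula.

\subsection{Background and conventions}

We work over $\CC$. This is a real restriction: \eqref{eq:source} is stated over $\ZZ$, and we do not treat positive characteristic.

The stack $\J$ is smooth of dimension $4g-3+n$, and it is representable and projective over $\Ms$ \cite{KP,Mel}. So its Grothendieck groups $K_\circ$ of coherent sheaves and $K^\circ$ of vector bundles agree. It is open in the rigidified Picard stack of the universal prestable curve. Hence the smoothing parameters of $C$ are locally part of a coordinate system on $\J$.

A function from $R\ZZ_{>0}$ to an abelian group is \emph{polynomial of degree less than $M$} if its $M$th finite difference vanishes. It then extends uniquely to such a function on $R\ZZ$. We write $\ex(x)=\exp(2\pi ix)$.

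\section{The zero section as a theta bundle of level zero}

\subsection{Theta bundles}

We need a second compactified Jacobian, for the family $C/\J$. For large even $r$, put
\[
H_r=\OO^{\oplus(r/2-1)}\oplus L\oplus\omega_\pi^{\oplus r/2}.
\]
Let $q:X\to\J$ parameterize torsion-free sheaves $F$ of rank one and degree zero such that
\begin{equation}\label{eq:stab}
\chi(F_Y\otimes H_r)=r\chi(F_Y)+\tfrac r2\deg_Y\omega_\pi+\deg_YL\geq0
\end{equation}
for every proper subcurve $Y$, with strict inequality if $p_1\in Y$. Here $F_Y$ is $F|_Y$ modulo torsion. The first two terms sum to a multiple of $r/2$, so the condition is independent of the large integer $r$. Line bundles of multidegree zero satisfy it. By \cite[Theorems A and B]{Est01}, $q$ is proper, and it is representable by schemes \'etale locally on $\J$.

Insert a rational bridge at each node where $F$ is not locally free. This identifies torsion-free sheaves, in families, with line bundles of degree one on the new bridges \cite{EP}. Write $\mathfrak X\supseteq X$ for the stack of all such line bundles of total degree zero, trivialized along $p_1$.

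The map $\mathfrak X\to\J$ is smooth-locally given by $t_\ell=t_{\ell'}t_{\ell''}$, where $\ell',\ell''$ are the nodes on a bridge. Thus $X$ is smooth and $q$ is flat of relative dimension $g$. Outside codimension two, $X$ parameterizes line bundles on $C$ and has relative tangent bundle $q^*R^1\pi_*\OO$. So $\omega_{X/\J}=q^*\lambda$.

On $\mathfrak X$, define
\[
\Theta=\pr{F,F}^{-1},\qquad P=\pr{F,L}^{-1},\qquad T_r=\Theta^{r/2}\otimes P.
\]
The expression for the Deligne pairing in determinants of cohomology \cite{Del} gives
\[
T_r\simeq\det R\pi_*(F\otimes H_r)^{-1}\otimes\det R\pi_*H_r .
\]

\begin{lemma}
For large even $r$, the complex $Rq_*T_r$ is a vector bundle of rank $r^g$.
\end{lemma}

\begin{proof}
Let $F$ be a point of a fiber $X_b$. By \cite[Theorem 2]{Est99}, there is a vector bundle $H'$ on $C_b$, of rank $mr$ and determinant $(\det H_r)^m$ for some $m>0$, with $H^*(F\otimes H')=0$. By \cite[Lemma 1]{Est99}, the inverse determinant of cohomology twisted by $H'$ is isomorphic to $T_r^m$ on $X_b$. Its canonical section does not vanish at $F$.

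So $T_r$ is $q$-nef. On a smooth Jacobian it is numerically $r$ times the theta divisor, so it is $q$-big. Since $\omega_X$ comes from $\J$, relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM} gives $R^iq_*T_r=0$ for $i>0$. As $q$ is flat, $q_*T_r$ is locally free.
\end{proof}

\begin{definition}
For large even $r$, let $\VV_r=(q_*T_r)^\vee$.
\end{definition}

\subsection{Level zero}

\begin{proposition}\label{prop:fourier}
There is an isomorphism $(Rq_*P)^\vee\simeq e_*\OO$ in the derived category of $\J$.
\end{proposition}

\begin{proof}
We first bound the support of $Rq_*P$. Suppose $H^i(X_b,P)$ has dimension $k>0$. Let $\Gamma$ be the graph of $C_b$ and $\nu:\widetilde C\to C_b$ the normalization, with point $q_h$ for the half-edge $h$.

The generalized Jacobian $J$ of $C_b$ acts on $X_b$. The action map pulls $P$ back to $Q\boxtimes P$, where $Q=\pr{-,L}^{-1}$. Pushing forward to $J$ gives $Q^{\oplus k}\simeq\OO_J^{\oplus k}$, so $Q^k$ is trivial.

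Now $J$ is a torus bundle over $\operatorname{Jac}(\widetilde C)$. The line bundles on $\operatorname{Jac}(\widetilde C)$ that become trivial on $J$ are those attached to characters of the torus. Under autoduality they correspond to divisors supported on the $q_h$. Also $Q$ is pulled back from the line bundle corresponding to a twist of $\nu^*L$ by such a divisor. Therefore
\[
\nu^*L^k\simeq\OO\Big(\sum f(h)q_h\Big)
\]
for some integers $f(h)$. This confines $b$ to a countable union of loci of codimension $g-h_1(\Gamma)$ in the stratum of $\Gamma$. That stratum has codimension $|E(\Gamma)|\geq h_1(\Gamma)$. So the support has codimension at least $g$, and on a component of codimension $g$ the general curve is irreducible.

Locally, $(Rq_*P)^\vee$ is a complex of vector bundles in degrees $[-g,0]$. By the acyclicity lemma it resolves a sheaf $\mathcal G$. Since $\mathcal G$ has projective dimension at most $g$, all its associated points have codimension exactly $g$. For an irreducible nodal curve, $H^*(X_b,P)=0$ unless $L$ is trivial (\cite{Ari}; see also \cite[Corollary B]{MRV}). Hence the only possible associated point of $\mathcal G$ is the generic point of $e(\Ms)$.

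Over the zero section $P$ is canonically trivial. Its section $1$ gives a surjection $\mathcal G\to e_*\OO$. On the Jacobian of a smooth curve, $Rq_*P$ is the skyscraper at the origin, in degree $g$ \cite[\S13]{Mum}. So the surjection is an isomorphism at the generic point of $e(\Ms)$. Its kernel then has no associated points and vanishes.
\end{proof}

\begin{corollary}\label{cor:zero}
The function $r\mapsto[\VV_r]$ on $R\ZZ_{>0}$ is polynomial of degree less than $M$, and its value at $r=0$ is
\[
[e_*\OO]=\sum_{j=1}^M(-1)^{j-1}\binom Mj[\VV_{jR}].
\]
\end{corollary}

\begin{proof}
The map $X\to\Ms$ is representable, so all stabilizers of $X$ act trivially on $\Theta^{R/2}$. This line bundle descends to the coarse space. It is therefore trivial on a dense open subset of every integral closed substack.

By d\'evissage, multiplication by $1-\Theta^{R/2}$ lowers the filtration of $K_\circ(X)$ by dimension of support. Since $\dim X=M-1$, we get $(1-\Theta^{R/2})^M=0$. Multiply by $T_r$ for $r\in R\ZZ$, push forward, and dualize. Proposition \ref{prop:fourier} identifies the term of level zero.
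\end{proof}

\section{Theta functions near the boundary}

We construct local frames of $\VV_r$. All the boundary asymptotics will come from Lemma \ref{lem:order}.

\subsection{Logarithms of line bundles}

\begin{situation}\label{sit}
Consider a family of prestable curves over a polydisc $Y$, with central dual graph $\Gamma$. Suppose the smoothing parameters $t_\ell$ are part of a coordinate system, and let $Y^\circ=\{\prod t_\ell\neq0\}$. Orient the edges. Choose a symplectic basis $A_i,B_i$ of the homology of a smooth fiber such that each vanishing cycle has the form $\sum_ic_{\ell,i}A_i$. Let $\omega_i$ be the normalized differentials and $\tau$ the period matrix.
\end{situation}

Let $G$ be a line bundle of total degree zero on the family. After shrinking $Y$, write $G=\OO(\partial\beta)$ for a $1$-chain $\beta$ whose endpoints are sections avoiding the nodes. Call the multivalued function $z=\int_\beta\omega:Y^\circ\to\CC^g$ a \emph{logarithm} of $G$.

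Its \emph{flow} $f=f(z)$ assigns to a half-edge $h$ the signed number of times $\beta$ leaves a vertex through $h$. Thus
\[
\deg_vG+\sum_{h\text{ at }v}f(h)=0.
\]
Write $f_\ell$ for the value on the initial half of $\ell$. The other logarithms are $z+\tau m+k$ with $m,k\in\ZZ^g$. They have flow $f+c(m)$, where $c(m)_\ell=c_\ell\cdot m$. The map $c:\ZZ^g\to H_1(\Gamma,\ZZ)$ is surjective.

By the classical degeneration formulas \cite[Chapter III]{Fay}, the $\omega_i$ extend to a frame of the Hodge bundle on $Y$, and
\begin{equation}\label{eq:fay}
\tau-\sum_\ell\frac{\log t_\ell}{2\pi i}\,c_\ell c_\ell^T
\qquad\text{and}\qquad
z-\sum_\ell\frac{\log t_\ell}{2\pi i}\,f_\ell c_\ell
\end{equation}
are holomorphic on $Y$. In particular, $z$ and the multidegree determine $f$.

Let $J\to Y$ be the semiabelian Jacobian, with exponential map $(\CC^g/\ZZ^g)\times Y\to J$. For $z\in\CC^g$, the line bundle $\pr{-,\exp z}^{-1}$ is an extension of $J$ by $\mathbb G_m$. Its pullback to $\CC^g/\ZZ^g$ splits, and the splittings form a torsor under the discrete group of characters. So there is a unique splitting $s(x,z)$ that varies holomorphically with $z$ and the point of $Y$, and is the obvious one at $z=0$.

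Thus $s(x,z)$ is a frame of $\pr{\exp x,\exp z}^{-1}$ over all of $Y$. On smooth fibers it is the standard frame of the Poincar\'e bundle. It is symmetric and bimultiplicative, and
\begin{equation}\label{eq:s}
s(x+\tau m+k,z)=\ex(m\cdot z)\,s(x,z).
\end{equation}

On a nodal fiber, the Deligne pairing can be computed on the normalization. So it is unchanged when we rescale the element $\epsilon_\ell\in G_{q_h}\otimes G_{q_{h'}}^{-1}$ that glues $G$ at the node $\ell=\{h,h'\}$. The frame $s(x,z)$ is invariant under such rescalings of either argument. Indeed, in the first argument it transforms by a character of the torus of $J$, and this character is locally constant in $z$ and trivial at $z=0$.

\begin{lemma}\label{lem:order}
Let $z$ be a logarithm of $G$ with flow $f$.
\begin{enumerate}
\item The section $\prod_\ell t_\ell^{-f_\ell^2}\,s(z,z)$ extends to a frame of $\pr{G,G}^{-1}$ on $Y$.
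\item Over $t_\ell=0$, rescaling $\epsilon_\ell$ by $\mu$ near $1$ multiplies this frame by $\mu^{2f(h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Y$ to be a smooth chart of the Picard stack. By Hartogs' theorem and continuity, it suffices to work near a curve with a single node $\ell$. Orient it so that $f_\ell=f(h)$.

Suppose $\ell$ is nonseparating, and choose $m$ with $c_\ell\cdot m=1$. Then $z'=z-f_\ell\tau m$ is holomorphic by \eqref{eq:fay}, so $s(z',z')$ is a frame. By \eqref{eq:s},
\[
s(z,z)=\ex\big(2f_\ell\,m\cdot z'+f_\ell^2\,m^T\tau m\big)\,s(z',z').
\]
As $\ex(m^T\tau m)$ is $t_\ell$ times a unit, (1) follows. The differential $m\cdot\omega$ has residue $1/2\pi i$ at $q_h$. By Abel's theorem for the nodal curve, rescaling $\epsilon_\ell$ by $\mu$ multiplies $\ex(m\cdot z')$ by $\mu$. This gives (2).

Suppose $\ell$ is separating. Let $C_1$ be the component containing $q_h$, so that $d=\deg_{C_1}G=-f_\ell$. The twist $G'=G(dC_1)$ has multidegree zero, and $z$ is holomorphic. So $s(z,z)$ is a frame of $\pr{G',G'}^{-1}$. Bilinearity gives $\pr{G',G'}=\pr{G,G}\otimes\OO\big((2d^2-d^2)\{t_\ell=0\}\big)$, which proves (1). Rescaling $\epsilon_\ell$ is induced by multiplying $G|_{C_1}$ by $\mu$. This acts on $\pr{G,G}^{-1}$ by $\mu^{-2d}$, which proves (2).
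\end{proof}

\subsection{Theta series}

Apply Situation \ref{sit} to a polydisc $U$ in an \'etale chart of $\J$. Let $r$ be large and even, and let $z$ be a logarithm of $L$. Writing $x$ for a logarithm of $F$, set
\[
\theta_v=\ex\Big(\frac{v^T\tau v}{2r}+v\cdot\Big(x+\frac zr\Big)\Big)\,s(x,x)^{r/2}s(x,z),\qquad v\in\ZZ^g.
\]
By \eqref{eq:s}, the sums $\sum_{v\equiv u\bmod r}\theta_v$, for $u\in(\ZZ/r)^g$, are sections of $T_r$. They are the classical basis of theta functions of level $r$. Define multivalued sections of $q_*T_r\otimes\lambda^{1/2}\eta^{-1/2r}$ on $U^\circ$ by
\[
\phi_u=\sum_{v\equiv u}\theta_v\otimes(\omega_1\wedge\dots\wedge\omega_g)^{1/2}\otimes s(z,z)^{1/2r}.
\]
Attach to $u$ the weighting $w(u)=f(z)+c(u)\bmod r$. Each weighting of $\Gamma$ arises from exactly $r^{g-h_1(\Gamma)}$ values of $u$.

\begin{lemma}\label{lem:weil}
Changing the logarithm, the symplectic basis or the roots changes $(\phi_u)_u$ by a constant matrix, which lies in a finite group depending only on $g$ and $r$. For an oriented node $\ell$ and $j\in\ZZ/r$, the span of the $\phi_u$ with $w(u)_\ell=j$ is independent of these choices.
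\end{lemma}

\begin{proof}
By \eqref{eq:s}, replacing $z$ by $z+\tau m$ sends $\phi_u$ to $\phi_{u+m}$, and replacing $z$ by $z+k$ multiplies $\phi_u$ by $\ex(u\cdot k/r)$. These are the Heisenberg operators. They are compatible with the change in $f(z)$. A change of roots multiplies all the $\phi_u$ by one $2r$th root of unity.

Now change the symplectic basis by a matrix with lower blocks $\mathsf C,\mathsf D$. Put $\Delta=\mathsf C\tau+\mathsf D$, and let $Q$ be the symmetric matrix $\Delta^{-1}\mathsf C$. Then $\bigwedge\omega_i$ is divided by $\det\Delta$. The frame $s(x,z)$ is multiplied by $\ex(-x^TQz)$, since the product is periodic for the new $A$-cycles. So, with $y=x+z/r$, the frame $s(x,x)^{r/2}s(x,z)s(z,z)^{1/2r}$ is multiplied by $\ex(-\frac r2y^TQy)$.

We use the theta transformation formula \cite[Chapter II]{Igu}. For $r$ even, it says that the vector of series $\sum_{v\equiv u}\ex(v^T\tau v/2r+v\cdot y)$ is multiplied by $(\det\Delta)^{1/2}\ex(\frac r2y^TQy)$ and by a matrix of the Weil representation. The nonconstant factors cancel. The Weil representation has finite image and normalizes the Heisenberg group, which proves the first claim.

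Up to the constant $\ex(f_\ell(z)/r)$, the number $\ex(w(u)_\ell/r)$ is the eigenvalue on $\phi_u$ of translation by $c_\ell/r$, computed in the frame $s(x,x)^{r/2}s(x,z)$. If the vanishing cycle of $\ell$ lies in the span of the new $A$-cycles too, then $\mathsf Cc_\ell=0$, so $Qc_\ell=0$. The translation operator is then the same in both frames.
\end{proof}

Trivialize $\lambda^{1/2}\eta^{-1/2r}$ on $U$, and set
\[
\bar\phi_u=\prod_\ell t_\ell^{-w(u)_\ell^2/2r}\,\phi_u .
\]

\begin{proposition}\label{prop:frame}
The $\bar\phi_u$ extend to sections of $T_r$ on $\mathfrak X_U$, and they form a frame of $q_*T_r$ on $U$.
\end{proposition}

\begin{proof}
Let $Y$ be a polydisc in a smooth chart of $\mathfrak X_U$, and apply Situation \ref{sit} to its curve. A weighting extends uniquely over the new bridges, on which $L$ has degree zero. For $v\equiv u$, the vector $\zeta_v=rx+z+\tau v$ is a logarithm of $G=F^r\otimes L$. Its flow is
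\[
f^v=rf(x)+f(z)+c(v)\equiv w(u)\pmod r.
\]
By \eqref{eq:s} and bimultiplicativity,
\begin{equation}\label{eq:term}
\big(\theta_v\otimes s(z,z)^{1/2r}\big)^{2r}=s(\zeta_v,\zeta_v)
\end{equation}
as sections of $T_r^{2r}\otimes\eta^{-1}=\pr{G,G}^{-1}$. By Lemma \ref{lem:order}, the $v$th term of $\bar\phi_u$ is a frame on $Y$ times the monomial
\begin{equation}\label{eq:monomial}
\prod_\ell t_\ell^{((f^v_\ell)^2-w(u)_\ell^2)/2r}.
\end{equation}
The exponents are nonnegative by the definition of $w_\ell^2$, and they are integers because $r$ is even. The series converges normally on compact subsets of $Y^\circ$. By the maximum principle on the tori $\{|t_\ell|=\text{const}\}$, it converges normally on compact subsets of $Y$. This proves the first claim.

The $\bar\phi_u$ form a frame over $U^\circ$. Their determinant can only vanish along a divisor, so it remains to check linear independence at a curve with one node $\ell$. Restrict to line bundles $F$ of multidegree zero.

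For each $u$, some $v\equiv u$ gives exponent zero in \eqref{eq:monomial}. If $\ell$ is nonseparating, this is because $f^v_\ell$ runs through an entire residue class. If $\ell$ is separating, it is because $|f^v_\ell|$ is the absolute degree of $L$ on one side, which is less than $r/2$. The surviving terms are nonzero constants times the characters $\ex(v\cdot x)$ times a common frame. So the $\bar\phi_u$ restrict to Fourier series with nonempty disjoint supports, and these are linearly independent.
\end{proof}

\section{The graph sum in \texorpdfstring{$K$}{K}-theory}

On a chart of $\hJ$, Proposition \ref{prop:frame} shows that $\phi_u=\prod\hat t_\ell^{\,w(u)_\ell^2}\bar\phi_u$ is single-valued. By Lemma \ref{lem:weil}, the following definition makes sense.

\begin{definition}\label{def:W}
Let $\WW$ be the flat bundle on $\hJ$ whose dual has local frames $(\phi_u)$. For a set $S$ of nodes and a weighting $w$ of the graph with edge set $S$, let $\WW_w$ be the local summand spanned by the $\phi_u^\vee$ with $w(u)|_S=w$. These glue to a flat bundle $\WW_{\Gamma,w}$ on $\hJ_{\Gamma,w}$.
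\end{definition}

These bundles have finite monodromy, and they are algebraic by GAGA.

\begin{theorem}\label{thm:graph}
For every large even $r$, we have $[\VV_r]=\mathsf P^r$ in $K^\circ(\J)$.
\end{theorem}

\begin{proof}
Put $\VV'=\rho^*\VV_r\otimes\lambda^{-1/2}\eta^{1/2r}$. Dualizing Proposition \ref{prop:frame} gives an inclusion $\VV'\subseteq\WW$, which on a chart is
\begin{equation}\label{eq:incl}
\VV'=\bigoplus_w\Big(\prod_\ell\hat t_\ell^{\,w_\ell^2}\Big)\WW_w\ \subseteq\ \bigoplus_w\WW_w .
\end{equation}
For each $w$, tensor $\WW_w$ with the two-term complexes $\OO\to\OO/(\hat t_\ell^{\,w_\ell^2})$, one for each edge. The $\hat t_\ell$ are independent coordinates, so the sum over $w$ is an exact sequence
\[
0\to\VV'\to\mathcal C^0\to\mathcal C^1\to\cdots,\qquad
\mathcal C^k=\bigoplus_{|S|=k}\ \bigoplus_w\ \det\CC^S\otimes\WW_w\big/\big(\hat t_\ell^{\,w_\ell^2}:\ell\in S\big)\WW_w .
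\]
In $\mathcal C^k$ we may let $w$ range over weightings of the graph with edge set $S$. By Lemma \ref{lem:weil}, the terms and differentials are independent of all choices, so the sequence is global.

Filter the summands indexed by $S$ by powers of the ideal $(\hat t_\ell:\ell\in S)$. The associated graded of the summand $(S,w)$ is $\det\CC^S\otimes\WW_w$ tensored with the span of the monomials $\prod\hat t_\ell^{\,j_\ell}$, $0\leq j_\ell<w_\ell^2$. This is the bracket in \eqref{eq:P}. So $[\VV']$ is the sum over $(\Gamma,w)$ in \eqref{eq:P}.

Finally, $\rho_*$ is exact and $\rho_*\OO=\OO$. Hence $\rho_*(\VV'\otimes\lambda^{1/2}\eta^{-1/2r})=\VV_r$.
\end{proof}

Together with Corollary \ref{cor:zero} and the first equality of \eqref{eq:source}, this proves Theorem \ref{thm:main}.

\section{The twisted sectors}

\subsection{Traces of automorphisms}

Let $b\in\J$. By Lemma \ref{lem:weil} and Proposition \ref{prop:frame}, the fiber of $\VV_r$ at $b$ is canonically a direct sum $\bigoplus_w\VV_w$ over the weightings of its graph. If an automorphism $\sigma$ of $b$ fixes $w$, write $\tr_w(\sigma)$ for its trace on $\VV_w$.

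Fix $w$. Form $C'$ from $C_b$ by inserting a bridge at each node of weight $r/2$, and let $\nu:\widetilde C\to C'$ be the normalization. There is a unique antisymmetric integer lift $\tilde w$ of $w$ to the half-edges of $C'$ with $|\tilde w|\leq r/2$ and with value $-r/2$ at both ends of each new bridge. Put
\[
L_w=\nu^*L\Big(\sum\tilde w(h)q_h\Big).
\]
Its degree on each component is divisible by $r$. Let $A_w$ be the $\operatorname{Jac}(\widetilde C)$-torsor of line bundles $F$ on $\widetilde C$ for which $F^r\otimes L_w$ has multidegree zero. The scalars on each component act trivially on
\[
T_w=\pr{F,F}^{-r/2}\otimes\pr{F,L_w}^{-1}.
\]
So $T_w$ is a line bundle on $A_w$, numerically $r$ times the theta divisor $\vartheta$.

\begin{proposition}\label{prop:factor}
There is a canonical isomorphism $\VV_w^\vee\simeq H^0(A_w,T_w)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:frame}, elements of $\VV_w^\vee$ define sections of $T_r$ on $\mathfrak X_b$. Restrict them to the line bundles on $C'$ with the multidegree of $A_w$. These have degree one on the new bridges, so they are points of $\mathfrak X_b$.

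Let $w(u)=w$. By \eqref{eq:monomial}, the $v$th term of $\bar\phi_u$ survives exactly when $|f^v|\leq r/2$. Since $F^r\otimes L$ has degree $r$ on each new bridge, this forces $f^v=\tilde w$. Such a $v\equiv u$ exists. Indeed, $\tilde w-f^v$ lies in $rH_1(\Gamma,\ZZ)$ for every $v\equiv u$, and $c$ is surjective. As in the proof of Proposition \ref{prop:frame}, the restrictions are linearly independent.

Rescaling the gluing element $\epsilon_\ell$ of $F$ by $\mu$ rescales that of $F^r\otimes L$ by $\mu^r$. By \eqref{eq:term} and Lemma \ref{lem:order}(2), each surviving term is multiplied by $\mu^{\tilde w(h)}$. After division by $\prod_\ell\epsilon_\ell^{\tilde w(h)}$, the restrictions therefore depend only on $\nu^*F$. They are then sections of $T_r\otimes\bigotimes_hF_{q_h}^{-\tilde w(h)}=T_w$. This gives a canonical injection between two spaces of dimension $r^{g-h_1(\Gamma)}$.
\end{proof}

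Suppose $\sigma$ fixes $w$, and choose a lift of finite order to $C'$. It preserves $\tilde w$, so it acts on $(A_w,T_w)$. Let $g_\sigma$ be the dimension of the invariant part of $H^0(\widetilde C,\omega)$, and let $E^{\rm mov}$ be the sum of the other eigenspaces. Let $d_\sigma$ be the integral of $\vartheta^{g_\sigma}/g_\sigma!$ over the identity component of $\operatorname{Jac}(\widetilde C)^\sigma$.

\begin{corollary}\label{cor:trace}
The complex conjugate of $\tr_w(\sigma)$ is
\begin{equation}\label{eq:trace}
\frac{r^{g_\sigma}d_\sigma}{\det(1-\sigma\mid E^{\rm mov})}\sum_{[F]\in\pi_0(A_w^\sigma)}\tr\big(\sigma\mid T_w|_F\big).
\end{equation}
\end{corollary}

\begin{proof}
The bundle $T_w$ has no higher cohomology. Each fixed component is a translate of the identity component of $\operatorname{Jac}(\widetilde C)^\sigma$. It has trivial tangent bundle and constant conormal bundle $E^{\rm mov}$. Apply the holomorphic Lefschetz formula \cite[\S4]{AS}.
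\end{proof}

\subsection{The formula on a sector}

Let $Z$ be a connected component of the inertia stack of $\J$, with automorphism $\sigma$. For a vector bundle $V$ with eigenbundles $V^\zeta$ on $Z$, put $\ch_\sigma V=\sum_\zeta\zeta\ch V^\zeta$.

Let $E_0$ be the set of nodes present over all of $Z$. The remaining nodes at a point of $Z$ fall into $\sigma$-orbits, one for each branch of the boundary of $Z$. Consider the stack of points of $Z$ equipped with a set $O$ of such orbits and a $\sigma$-invariant weighting $w$ of the graph with edges $E_0\cup\bigcup_{o\in O}o$. Write $\xi:Z_{O,w}\to Z$ for its connected components, and evaluate $\tr_w(\sigma)$ at a general point of each.

Put $\Psi_\ell=c_1(\mathbb L_h\otimes\mathbb L_{h'})$. For an orbit $o$, let $\Psi_o$ and $w_o^2$ denote the common values on its edges.

\begin{theorem}\label{thm:sectors}
For every large even $r$, the class $\ch_\sigma\mathsf P^r\in CH^*(Z)_\CC$ equals
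\begin{equation}\label{eq:sectors}
\exp\Big(\frac{c_1(\lambda)}2-\frac{c_1(\eta)}{2r}\Big)\sum_{Z_{O,w}}\tr_w(\sigma)\ \xi_*\Bigg[\prod_{\ell\in E_0}\exp\Big(\frac{w_\ell^2\Psi_\ell}{2r}\Big)\prod_{o\in O}\frac{1-\exp\big(|o|w_o^2\Psi_o/2r\big)}{\Psi_o}\Bigg].
\end{equation}
This is polynomial for $r\in R\ZZ_{>0}$, and its value at $r=0$ is $\ch_\sigma[e_*\OO]$.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem \ref{thm:main}. For the formula, choose a component $\widehat Z$ of the inertia stack of $\hJ$ that dominates $Z$, with automorphism $\hat\sigma$. Pullback to $\widehat Z$ is injective on rational Chow groups, so we may compute there.

For $\ell\in E_0$, the function $\hat t_\ell$ vanishes on $\widehat Z$. For $\ell$ in an orbit $o$, the $\hat t_\ell$ all restrict to equations of the same smooth branch. Let $\hat t_o$ be one of them. The branch $t_\ell=0$ of $Z$ pulls back to $2r$ times this branch.

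By \eqref{eq:incl}, the bundle $\VV'|_{\widehat Z}$ is a subsheaf of $\bigoplus_w\WW_w\otimes\bigotimes_{\ell\in E_0}N_\ell^{w_\ell^2}$. Locally it is obtained by multiplying the summand of $w$ by $\prod_o\hat t_o^{\,m_o}$, where $m_o=\sum_{\ell\in o}w_\ell^2$. Resolve it as in Theorem \ref{thm:graph}, now with one complex $\OO\to\OO/(\hat t_o^{\,m_o})$ for each orbit. This resolution is $\hat\sigma$-equivariant.

The summands of non-invariant weightings are permuted without fixed points. After a finite \'etale cover labeling the weightings, they form bundles induced from proper subgroups of $\langle\hat\sigma\rangle$. Hence they contribute zero to $\ch_{\hat\sigma}$.

For invariant $w$, the eigenbundles of $\WW_w$ have finite monodromy, so they contribute only the trace of $\hat\sigma$. The monomial $\prod_{o\in O}\prod_{\ell\in o}\hat t_\ell^{\,w_\ell^2}$ is fixed by $\hat\sigma$, since it is nonzero on $\widehat Z$. By \eqref{eq:incl}, the trace on $\WW_w\otimes\bigotimes_{\ell\in E_0}N_\ell^{w_\ell^2}\otimes\lambda^{1/2}\eta^{-1/2r}$ is therefore $\tr_w(\sigma)$.

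These line bundles give the exponentials in \eqref{eq:sectors}. It remains to find the factor of an orbit $o\in O$, whose branch $D$ in $Z$ has normal class $-\Psi_o$. With its sign, this factor is
\[
-\ch\big(\OO/(\hat t_o^{\,m_o})\big)=\exp\Big(-\frac{m_oD}{2r}\Big)-1=D\cdot\frac{1-\exp(m_o\Psi_o/2r)}{\Psi_o},
\]
and $m_o=|o|w_o^2$.
\end{proof}

For $\sigma=1$, the set $E_0$ is empty and $\tr_w(\sigma)=r^{g-h_1(\Gamma)}$. The degree $g$ part of \eqref{eq:sectors} at $r=0$ is then a formula of Pixton's type for the Chow class of $e$, as in \cite{HMPPS}, with weightings represented by integers of least absolute value.

\begin{example}
Let $g=n=1$, and let $Z\simeq\Ms[1,1]$ be the zero section with $\sigma=-1$. On a smooth curve the trace is $2$. The involution reverses the loop of the nodal curve, so the invariant weightings there are $0$ and $r/2$, each of trace $1$. Formula \eqref{eq:sectors} gives $2+c_1(\lambda)-\frac r8\delta$, where $\delta$ is the boundary class. At $r=0$ this agrees with the Koszul complex, which gives $\ch_\sigma(1-\lambda)=2+c_1(\lambda)$.
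\end{example}

\section{The double ramification class on \texorpdfstring{$\Ms$}{Mgn} is not polynomial}

\begin{theorem}\label{thm:nonpoly}
Let $a>0$ be prime to $6$, and put $S(a)=\sum_{j=1}^a\gcd(j,a)$. Then
\[
\chi\big(\Ms[1,2],\mathrm{DR}^K_{1,(a,-a)}\big)=\frac{19-a^2}{24}+\frac{S(a)}4 .
\]
This function does not agree with a quasi-polynomial for large $a$.
\end{theorem}

\begin{proof}
Choose $\widetilde{\mathcal M}\to\Ms[1,2]$ to be an isomorphism over the curves of compact type. The zero section is a Cartier divisor, so the log DR class is $[\OO_D]$ for the divisor $D=\aj^{-1}(e)$. Over $\mathcal M_{1,1}$, this divisor is the $a$-torsion of the universal elliptic curve.

Near the cusp use the Tate curve $\mathbb G_m/t^{\ZZ}$, with coordinate $x$. Then $\widetilde{\mathcal M}$ is locally toric with torus coordinates $(x,t)$, and the Abel--Jacobi map is $x\mapsto x^a$ modulo $t^\ZZ$. Near each of its points, $D$ is therefore given by $x^at^{-j}=1$ for some integer $j$, where the character $x^at^{-j}$ is a unit.

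A nontrivial character that is a unit on a toric chart defines an equivariant, hence smooth, map to $\mathbb G_m$. Its fibers meet the dense torus in dense subsets. So $D$ is a smooth proper stacky curve with no component over the cusp. Its coarse space is the disjoint union of the modular curves $X_1(d)$ for $d\mid a$.

We have $\chi(\OO_{X_1(1)})=1$. For $d\geq5$, the genus formula \cite[\S3.9]{DS} reads
\[
\chi(\OO_{X_1(d)})=-\frac{d^2}{24}\prod_{p\mid d}(1-p^{-2})+\frac14\sum_{k\mid d}\varphi(k)\varphi(d/k).
\]
Summed over all $d\mid a$, the right side gives $-a^2/24+S(a)/4$. At $d=1$ it gives $5/24$ instead of $1$, which accounts for the constant $19/24$.

Finally, $S(p)=2p-1$ and $S(p^2)=3p^2-2p$ for $p$ prime. For any $N$, there are infinitely many primes $p\equiv1\pmod N$. A polynomial agreeing with $S(a)$ for all large $a\equiv1\pmod N$ would have to be $2a-1$. This fails at $a=p^2$.
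\end{proof}

\begin{thebibliography}{99}

\bibitem{source} K. Amini, Y.-C. Chou, L. Herr, D. Holmes, I. Huq-Kuruvilla and Y.-P. Lee, \emph{On the $K$-theoretic logarithmic double ramification class}, arXiv:2607.13376.

\bibitem{Ari} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011).

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).

\bibitem{BFIM} Y. Bae, J. Feusi, A. Iribar L\'opez and S. Molcho, \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.

\bibitem{BHPSS} Y. Bae, D. Holmes, R. Pandharipande, J. Schmitt and R. Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023).

\bibitem{BMP} Y. Bae, S. Molcho and A. Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem{CH} A. Chiodo and D. Holmes, \emph{The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack}, arXiv:2407.09086.

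\bibitem{DGT} C. Damiolini, A. Gibney and N. Tarasca, \emph{Vertex algebras of CohFT-type}, arXiv:1910.01658.

\bibitem{Del} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem{Est99} E. Esteves, \emph{Separation properties of theta functions}, Duke Math. J. 98 (1999); arXiv:alg-geom/9709008.

\bibitem{Est01} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{EP} E. Esteves and M. Pacini, \emph{Semistable modifications of families of curves and compactified Jacobians}, Ark. Mat. 54 (2016).

\bibitem{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{HMPPS} D. Holmes, S. Molcho, R. Pandharipande, A. Pixton and J. Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.

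\bibitem{Igu} J. Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem{KP} J. L. Kass and N. Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987).

\bibitem{MOPPZ} A. Marian, D. Oprea, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{The Chern character of the Verlinde bundle over the moduli space of stable curves}, arXiv:1311.3028.

\bibitem{Mel} M. Melo, \emph{Compactifications of the universal Jacobian over curves with marked points}, arXiv:1509.06177.

\bibitem{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians I}, arXiv:1207.7233.

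\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Spe} P. Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\bibitem{Toen} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford}, $K$-Theory 18 (1999).

\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

\end{thebibliography}

\end{document}
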